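\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\CLE}{\mathrm{CLE}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\N{\mathcal{N}}
\def\A{\mathcal{A}}
\def\Id{\mathrm{Id}}

\begin{document}

\title{Extreme nesting of double-dimer loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nesting of the loops formed by two independent uniform domino tilings, on an $n\times n$ board and in the half-plane. Miller, Watson and Wilson computed the dimensions of the sets of atypically nested points in the conformal loop ensemble, and predicted that these are the growth exponents of the corresponding sets in lattice models. We prove this prediction for double dimers. If $k/\log n\to\nu\in[0,\nu_{\max})$, then with high probability $n^{2-I(\nu)+o(1)}$ faces are surrounded by exactly $k$ loops, where $I$ is the explicit rate function of $\CLE_4$. In particular, $n^{15/8+o(1)}$ faces are surrounded by no loop. The largest number of nested loops is $(\nu_{\max}+o(1))\log n$, where $\nu_{\max}=0.7107\ldots$.
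\end{abstract}

\keywords{Conformal loop ensemble, double-dimer model, large deviations, multifractal spectrum, nesting}

\maketitle

\section{Introduction}

Critical planar lattice models are often encoded by ensembles of disjoint loops, and one of the simplest statistics of such an ensemble is the number of loops surrounding a point. In a system of size $n$, each dyadic scale contributes a bounded number of loops on average. One therefore expects a mean and a variance of order $\log n$, and polynomially small probabilities for deviations of order $\log n$. Since the system has $n^2$ points, such deviations do occur somewhere, and the places where they occur should form a multifractal family of sets.

In the continuum, this picture was established by Miller, Watson and Wilson \cite{MWW16} for the conformal loop ensembles $\CLE_\kappa$. They pointed out in \cite[Section~1.2]{MWW16} that their formula predicts, for a lattice model, the growth exponent of the set of points surrounded by unusually few or unusually many loops. Large deviations of the nesting around a marked point have also been studied on random planar maps \cite{BBD16}. In this work, we prove the prediction for the \emph{double-dimer model}.

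Let us define the model. A \emph{board} $\Omega\subset\Z^2$ is a square grid graph with an even number of vertices on each side. Let $M$ and $M'$ be independent uniform perfect matchings of $\Omega$, or equivalently domino tilings. Their superposition consists of doubled edges and disjoint simple cycles, and the cycles are called \emph{loops}. For a face $f$, we set
\[
\N(f):=\text{the number of loops surrounding }f,
\]
and call it the \emph{depth} of $f$. We write $d(f)$ for the distance from $f$ to the outer face in the dual graph. Sending all sides of the board except the bottom one to infinity gives the usual double-dimer model in the half-plane.

The following is known about these loops and their continuum counterparts.
\begin{itemize}
\item \textbf{Macroscopic loops.} Kenyon conjectured that the loops converge to nested $\CLE_4$. In the half-plane, the convergence of their homotopy classes relative to finitely many punctures follows from \cite{Ke14,Du19,BC21,BW21}. Convergence as curves is proved in the recent preprint \cite{OAI26}; see \cite{Li26a,Li26b} for other domains and graphs.
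\smallskip
\item \textbf{Typical depth.} In the half-plane, Basok and Izyurov \cite{BI25} showed that, with $d=d(f)$,
\begin{equation}\label{eq_typical}
\E\,\N(f)=\frac1{\pi^2}\log d+O(1),\qquad \Var\N(f)=\frac2{3\pi^2}\log d+O(1).
\end{equation}
They also proved a central limit theorem for $\N(f)$ and the convergence of $\N-\E\N$ as a random distribution. Their central limit theorem builds on the analysis of electric correlators by Pinson \cite{Pi04} and Dub\'edat \cite{Du15}.
\smallskip
\item \textbf{Atypical depth in $\CLE_4$.} Consider the points whose $\epsilon$-neighbourhood is surrounded by $(\nu+o(1))\log(1/\epsilon)$ loops as $\epsilon\to0$. By \cite[Theorem~1.1]{MWW16}, they form a set of Hausdorff dimension $2-\gamma_4(\nu)$ if $\gamma_4(\nu)\le2$, and there are no such points otherwise. Here
\begin{equation}\label{eq_gamma4}
\gamma_4(\nu)=\sup_{\lambda<1/8}\Big\{\lambda+\nu\log\cos\big(\pi\sqrt{2\lambda}\big)\Big\}.
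\end{equation}
The value $15/8$ at $\nu=0$ is also the dimension of the gasket, the set of points surrounded by no loop \cite{SSW09,NW11}.
\end{itemize}

These results do not determine the atypically nested faces of the lattice model. Such faces involve all scales down to the lattice spacing, and counting them requires joint estimates for events of polynomially small probability. We obtain these estimates, and deduce the size of every level set of $\N$ up to the maximal depth.

\section{Main results and discussions}

\subsection{Main results}

For $z>0$ and $\nu\ge0$, define
\begin{equation}\label{eq_Psi}
\Psi(z):=\frac{1}{2\pi^2}\begin{cases}(\operatorname{arccosh}z)^2,&z\ge1,\\ -(\arccos z)^2,&z\le1,\end{cases}
\qquad I(\nu):=\sup_{z>0}\big\{\nu\log z-\Psi(z)\big\}.
\end{equation}
The function $z\Psi'(z)$ is an increasing bijection of $(0,\infty)$. Hence for $\nu>0$ the supremum is attained at $z=\cosh t$, where $t\in[0,\infty)\cup i(0,\pi/2)$ is determined by the first of the equations
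\[
\nu=\frac{t\coth t}{\pi^2},\qquad I(\nu)=\nu\log\cosh t-\frac{t^2}{2\pi^2}.
\]
The function $I$ is convex and continuous on $[0,\infty)$, with $I(0)=1/8$ and $I(1/\pi^2)=0$. The equation $I(\nu)=2$ has a unique solution $\nu_{\max}=0.7107\ldots$.

\begin{theorem}[\textbf{Nesting spectrum and maximal depth}]\label{Thm_main}
Consider the double-dimer model on the board $\{1,\dots,n\}^2$ with $n$ even, or in the half-plane $\Z\times\{1,2,\dots\}$. Let $Q_n$ be the set of faces contained in $[1,n]^2$. The following limits hold in probability as $n\to\infty$.
\begin{itemize}
\item[\textup{(i)}] \textup{\textbf{(Level sets)}} If $k=k_n\ge0$ are integers with $k/\log n\to\nu\in[0,\nu_{\max})$, then
\[
\frac{\log\#\{f\in Q_n:\N(f)=k\}}{\log n}\longrightarrow 2-I(\nu).
\]
\item[\textup{(ii)}] \textup{\textbf{(Maximal depth)}} We have
\[
\frac{1}{\log n}\max_{f\in Q_n}\N(f)\longrightarrow\nu_{\max}.
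\]
\end{itemize}
\end{theorem}

\subsection{Discussions}

We compare the theorem with earlier work and state two of its ingredients.

\begin{rem}[Agreement with $\CLE_4$]
The substitution $z=\cos(\pi\sqrt{2\lambda})$ gives $\lambda=-\Psi(z)$, and turns \eqref{eq_gamma4} into \eqref{eq_Psi}. Thus $I=\gamma_4$, and Theorem~\ref{Thm_main} confirms the prediction of \cite{MWW16}. It does so for each individual value of the depth, rather than for a range of $o(\log n)$ values.
\end{rem}

\begin{rem}[The gasket and the typical depth]
The choice $k=0$ shows that the discrete gasket has $n^{15/8+o(1)}$ faces with high probability. The minimum of $I$ is at $1/\pi^2$, and $1/I''(1/\pi^2)=2/(3\pi^2)$. These are the constants in \eqref{eq_typical}.
\end{rem}

\begin{rem}[Depth versus height]
The loops are the level lines of a height function whose scaling limit is a Gaussian free field, cf.\ \cite{Ke01}. By \cite[Theorem~1.3]{MWW16}, the nesting rate associated with the thickest points of this field is $(2/\pi)\coth(2\pi)=0.6366\ldots$, which is less than $\nu_{\max}$. The deepest faces therefore cannot be found by locating the extremes of the height.
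\end{rem}

The first ingredient extends \eqref{eq_typical} to large deviations. For $z<1$, part (i) is an estimate of an electric correlator, of the kind studied in \cite{Pi04,Du15,BI25}.

\begin{proposition}[\textbf{Large deviations at one face}]\label{Prop_one}
Let $d=d(f)\to\infty$.
\begin{itemize}
\item[\textup{(i)}] For each $z>0$, we have $\E z^{\N(f)}=d^{\Psi(z)+o(1)}$, uniformly over boards and faces, and also in the half-plane.
\item[\textup{(ii)}] In the half-plane, if $k/\log d\to\nu\in[0,\infty)$, then $\P(\N(f)=k)=d^{-I(\nu)+o(1)}$.
\end{itemize}
\end{proposition}

The second ingredient is geometric. We identify faces with their centres. For an integer $r\ge0$, let $\Gamma_r(f)$ be the curve $\{x:\|x-f\|_\infty=r\}$, which is a closed path in the dual lattice.

\begin{proposition}[\textbf{Crossings of wide annuli}]\label{Prop_cross}
For all $\eta,a>0$ there is $j_0$ such that the following holds for large $n$, in every board. If $f$ is a face and $r,R$ are positive integers with $rn^\eta\le R\le\min\{n,d(f)/2\}$, then
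\[
\P\big(\text{more than $j_0$ loops meet both $\Gamma_r(f)$ and $\Gamma_R(f)$}\big)\le n^{-a}.
\]
\end{proposition}

Traversal bounds in other domains, which also cover fixed aspect ratios, are given in \cite{OAI26,Li26a,Li26b}. The quadratic cost of many crossings is exploited in \cite{OAI26}, and low-rank approximation inside a determinant is used in \cite{Li26b}. Both features appear in our proof, which is short because we can afford polynomial losses.

\subsection{Idea of the proof}

The upper bounds in Theorem~\ref{Thm_main} follow from Proposition~\ref{Prop_one}~(i). The lower bound uses a truncated second moment, as is customary for logarithmically correlated fields; see e.g.\ \cite{BDG01}. Since the double-dimer model lacks the renewal structure of $\CLE_4$, we need other ways to estimate probabilities at one and two faces.

At \emph{one face} of the half-plane, the generating function of the depth has only negative zeros. Its asymptotics then determine those of each coefficient by exponential tilting. This is the exponential profile method of \cite{JKM25}, in the form for slow speeds given in \cite[Theorem~4.1]{BJLS25}.

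At \emph{two nearby faces}, we bound loop counts by exponential moments of the height, tested against two point charges and one compensating charge spread over a square. This gives the correct weight to each loop that stays at one scale. Proposition~\ref{Prop_cross} shows that the other loops are negligible.

At \emph{two distant faces}, we need independence up to a factor $1+o(1)$. We therefore count only faces at distance about $n^{1-\epsilon}$ from the boundary. Most pairs of such faces are much closer to the boundary than to each other, and a determinant for their joint generating function almost factorises.

\section{The generating function of the depth}\label{Sec_gen}

From now on, $\Omega$ is a board whose bottom row is at height $1$. Constants and error terms may depend on fixed parameters, but are uniform in $\Omega$ and in the faces involved. We write $s_1(X)\ge s_2(X)\ge\cdots$ for the singular values of a matrix, and $\|X\|_1$ for their sum.

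\subsection{Preliminaries on the Kasteleyn matrix}

View $\Z^2$ as a subset of $\C$, colour a vertex black if the sum of its coordinates is even, and put $\sigma_x=(-1)^{\im x}$. For an edge $e$ with white end $w_e$ and black end $b_e$, let $K(e)=K(w_e,b_e)=b_e-w_e$. The number of matchings of $\Omega$ is $Z=|\det K|$ \cite{Ka61}. With $G=K^{-1}$, the edges of $M$ form a determinantal process with kernel \cite{Ke97}
\[
A(e,e')=K(e)\,G(b_e,w_{e'}).
\]

Let $\mathfrak a$ be the potential kernel of simple random walk. The inverse of $K$ in the plane is $G_0(b,w)=g(b-w)$, where
\[
g(x)=\frac1{4v}\Big[\mathfrak a\Big(\frac{x+v}2\Big)-\mathfrak a\Big(\frac{x-v}2\Big)\Big],\qquad
v=\begin{cases}1,&\im x\text{ even},\\ i,&\im x\text{ odd}.\end{cases}
\]
Let $\nabla$ denote any difference operator with step $2$ or $2i$. The standard estimates for $\mathfrak a$ and for discrete harmonic functions \cite{LL10} give
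\begin{equation}\label{eq_g}
g(x)=\frac1{2\pi}\Big(\frac1x+\frac{\sigma_x}{\bar x}\Big)+O(|x|^{-2}),\qquad |\nabla^jg(x)|\le C_j|x|^{-1-j}.
\end{equation}
The inverse in the half-plane is $G_+(b,w)=G_0(b,w)-\sigma_bG_0(\bar b,w)$.

\begin{lemma}\label{Lem_images}
For $b,w\in\Omega$ and $j\ge0$, we have $|\nabla^jG(b,w)|\le C_j|b-w|^{-1-j}$, with differences taken in either variable. If $w$ is at distance at least $R$ from all four sides, then $|\nabla^j(G-G_0)(b,w)|\le C_jR^{-1-j}$. If $w$ is at distance at least $R$ from the three sides other than the bottom one, the same bound holds for $G-G_+$.
\end{lemma}

\begin{proof}
We use the method of images. Consider one of the four lattice lines adjacent to $\Omega$. Reflect a function in this line, and multiply it by $-(-1)^{y}$, where $y$ is the distance to the line. This involution commutes with the operator $K$ on $\Z^2$, and an invariant function vanishes on the line. The involutions for perpendicular lines commute. Hence $G(\cdot,w)$ is the sum of the images of $G_0(\cdot,w)$ under the reflection group, once this sum is shown to converge.

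Let $n'$ be the side of $\Omega$. Since $n'+1$ is odd, the translation by $2(n'+1)(p+iq)$ carries the sign $(-1)^{p+q}$. The sum thus consists of four alternating double series. By \eqref{eq_g}, a $2\times2$ block of terms at distance $x\ge10n'$ contributes $O(n'^2x^{-3-j})$ to $\nabla^jG$, and the sum over a boundary row of a large square of indices tends to zero. So the series converge over growing squares, and the distant images contribute $O(n'^{-1-j})$. There are boundedly many other images, and we apply \eqref{eq_g} to each. No image of $w$ is closer to $b$ than $w$ itself.
\end{proof}

As the other three sides recede, $G\to G_+$, so the model converges locally to the half-plane model of \cite[Section~2]{BI25}. The latter has no infinite path almost surely \cite[Lemma~26]{Du19}. Every loop around $f$ crosses the segment below $f$, so the depths of finitely many faces converge jointly in law. \emph{Estimates for depths that are uniform in $\Omega$ therefore hold in the half-plane as well.}

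\begin{lemma}\label{Lem_smooth}
Let $X$ have rows indexed by $1,\dots,r$ and at most $r'$ columns, with $r\le CR$. Suppose that for each $j\ge0$ its differences of order $j$ and step two in the row index are bounded by $C_jR^{-1-j}$. Then
\[
\|X\|_1\le C'\frac{\sqrt{rr'}}R,\qquad s_{2p+1}(X)\le C_p'\Big(\frac rR\Big)^p\frac{\sqrt{rr'}}R\quad(p\ge0).
\]
\end{lemma}

\begin{proof}
Treat even and odd rows separately. Writing each row as the first row plus a sum of differences expresses $X$ as a sum of rank one matrices, of total norm $O(\sqrt{rr'}(R^{-1}+rR^{-2}))$. Subtracting the discrete Taylor polynomials of degree $p-1$, which form a matrix of rank at most $2p$, leaves entries of size $O(r^pR^{-1-p})$.
\end{proof}

We shall apply this to $G(b_e,w)$ and $G(b,w_e)$, where $e$ runs through the edges crossed by a straight dual segment. Indeed, $b_e$ and $w_e$ move by two units when $e$ advances by two.

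If a unit dual step $v\in\{\pm1,\pm i\}$ crosses $e$, define $\chi(e)=\pm1$ by $\chi(e)K(e)=iv$. On a vertical segment directed downwards, $\chi(e)=K(e)$. We also regard $\chi$ as a diagonal matrix.

\begin{lemma}\label{Lem_herm}
Let $G_*$ be $G_0$ or $G_+$. On the edges crossed by a vertical dual segment, the matrix
\[
P(e,e')=G_*(b_e,w_{e'})+\mathbf 1_{\{e=e',\,\chi(e)=-1\}}
\]
is Hermitian with spectrum in $[0,1]$.
\end{lemma}

\begin{proof}
Let $e,e'$ have heights $y,y'$. If $y-y'$ is even, then $\chi(e)=\chi(e')$, and the two terms of $G_+$ are $\chi(e)g(1+i(y-y'))$ and $-(-1)^y\chi(e)g(1+i(y+y'))$. Both are real and symmetric. If $y-y'$ is odd, they are $g(i(y-y'))$ and $(-1)^yg(i(y+y'))$, which are imaginary and antisymmetric. So $P$ is Hermitian.

Exchanging particles and holes on the edges with $\chi=-1$ turns the kernel $A$ into $\chi A+\mathbf 1_{\{\chi=-1\}}$. By Lemma~\ref{Lem_images}, $P$ is a limit of such kernels. Hence all principal minors of $P$ and of $\Id-P$ are non-negative.
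\end{proof}

\subsection{Exponential moments of the height}

Let $h(f)=\sum_e\chi(e)(\mathbf 1_{\{e\in M\}}-\P(e\in M))$, summed along a dual path from $f$ to the outer face. This does not depend on the path. Define $h'$ from $M'$ in the same way, and put $H=h-h'$. Direct the edges of $M$ from white to black and those of $M'$ from black to white. Then $H(f)$ is the sum of the winding numbers $\pm1$ of the loops around $f$. Exchanging the matchings along a loop reverses it, so given the loops these signs are independent and fair.

For a real function $\rho$ on faces, write $H(\rho)=\sum_f\rho(f)H(f)$, and let $\rho(\ell)$ be the sum of $\rho$ over the faces inside a loop $\ell$. We have the familiar identity
\begin{equation}\label{eq_cosh}
\E e^{tH(\rho)}=\E\prod_\ell\cosh\big(t\rho(\ell)\big),\qquad t\in\C.
\end{equation}

Call a face \emph{$m$-regular} if it is within distance $3m$ of the bottom side and at distance at least $m$ from the other sides. The next lemma adapts the computations of \cite{Ke01} and \cite[Theorem~5]{GMT17}; see also \cite[Section~2]{BI25}.

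\begin{lemma}\label{Lem_cum}
For $m$-regular faces $f_1,f_2,\dots$, not necessarily distinct,
\begin{equation}\label{eq_cov}
\Cov\big(H(f_1),H(f_2)\big)=\frac1{\pi^2}\log\frac{|f_1-\bar f_2|}{1+|f_1-f_2|}+O(1).
\end{equation}
For each $j\ge3$, the joint cumulant of $h(f_1),\dots,h(f_j)$ is bounded by a constant depending only on $j$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large, since $|h|\le3m+1$ on these faces. Let $j\ge2$. Fix $j$ distinct unit vectors within angle $1/10$ of $-i$, and label them $v_1,\dots,v_j$ so as to maximise $\sum_p\langle f_p,v_p\rangle$. Then $\langle f_p-f_q,v_p-v_q\rangle\ge0$, so for $s,s'\ge0$,
\[
\big\langle(f_p+sv_p)-(f_q+s'v_q),\,v_p-v_q\big\rangle\ge(s+s')\big(1-\langle v_p,v_q\rangle\big).
\]
Compute $h(f_p)$ along a monotone dual path that stays within $O(1)$ of the ray from $f_p$ in the direction $v_p$. Choose it to consist of \emph{blocks} of two equal steps, except possibly for a final single step. Number the blocks by $s=0,1,\dots,O(m)$, and let $x_{p,s}$ be their centres. The paths stay at distance $m/2$ from the other three sides, and
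\[
1+|x_{p,s}-x_{q,s'}|\ge c(1+s+s')\qquad(p\ne q).
\]

The joint cumulant of the indicators of distinct edges $e_1,\dots,e_j$ is
\begin{equation}\label{eq_cycles}
(-1)^{j-1}\sum_{\pi}\prod_{p=1}^jA(e_p,e_{\pi(p)}),
\end{equation}
where $\pi$ runs over the cyclic permutations. This follows by expanding $\log\det(\Id+(e^\tau-1)A)$ in the diagonal matrix $\tau$. If some edges coincide, the same expansion gives in addition shorter cyclic products, in which equal edges are merged. In all cases, the blocks $s_1,\dots,s_j$ contribute at most $C\sum_\pi\prod_p(1+s_p+s_{\pi(p)})^{-1}$.

The Hilbert matrix $(1+s+s')^{-1}$ is bounded on $\ell^2$. So if one factor of such a product is replaced by $u(s)u'(s')$ with $\|u\|_2,\|u'\|_2=O(1)$, the sum over $s_1,\dots,s_j$ is $O(1)$. This applies when one index is restricted to $O(1)$ values. It also applies when one factor is replaced by $(1+s+s')^{-2}$ or by $1/m$.

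At a cost $O(1)$, we may therefore discard the last block and boundedly many initial blocks of each path, after which the paths are disjoint. By Lemma~\ref{Lem_images} and \eqref{eq_g}, we may also replace each $G(b,w)$ by
\[
\frac1{2\pi}\sum_{\alpha,\beta\in\{0,1\}}\frac{(-\sigma_b)^\alpha(-\sigma_w)^\beta}{x^{[\alpha]}-x'^{[\beta]}}.
\]
Here $x,x'$ are the centres of the blocks of $b,w$, and $x^{[0]}=x$, $x^{[1]}=\bar x$.

Consider a block with displacement $\Delta$. The sum of $\chi(e)K(e)(-\sigma_{b_e})^\alpha(-\sigma_{w_e})^\beta$ over its two edges vanishes if $\alpha\ne\beta$, because $\sigma_{b_e}$ and $\sigma_{w_e}$ alternate. If $\alpha=\beta$, it equals $(i\Delta)^{[\alpha]}$. Writing $x_p=x_{p,s_p}$, we find that the joint cumulant of $h(f_1),\dots,h(f_j)$ is
\[
\frac{(-1)^{j-1}}{(2\pi)^j}\sum_{s_1,\dots,s_j}\ \sum_{\alpha\in\{0,1\}^j}\prod_p(i\Delta_{p,s_p})^{[\alpha_p]}\sum_\pi\prod_p\frac1{x_p^{[\alpha_p]}-x_{\pi(p)}^{[\alpha_{\pi(p)}]}}+O(1).
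\]

For $j\ge3$ the sum over $\pi$ vanishes. Indeed, inserting a point $x$ between consecutive points $y,y'$ of a cycle of length $j-1$ multiplies the product by $(y-x)^{-1}-(y'-x)^{-1}$, and these factors sum to zero around the cycle.

For $j=2$ we have a Riemann sum, with error $O(\sum_{s,s'}(1+s+s')^{-3})=O(1)$, for
\[
\frac1{2\pi^2}\re\iint\Big(\frac{dx_1\,d\bar x_2}{(x_1-\bar x_2)^2}-\frac{dx_1\,dx_2}{(x_1-x_2)^2}\Big).
\]
The real part of the integrand is the mixed differential of $\log|(x_1-\bar x_2)/(x_1-x_2)|$. This function is $O(1)$ when $x_1$ or $x_2$ is at the bottom end of its path. Evaluating it at the starting points, and doubling to pass from $h$ to $H$, gives \eqref{eq_cov}.
\end{proof}

We pass from cumulants to exponential moments through a zero-free region and Montel's theorem. For related arguments, see \cite{MS19} and \cite[Section~3]{BJLS25}.

\begin{lemma}\label{Lem_exp}
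Let $\rho$ be supported on $m$-regular faces, with positive and negative parts of total mass at most $1$ each. As $m\to\infty$,
\[
\log\E e^{tH(\rho)}=\frac{t^2}2\Var H(\rho)+o(\log m),
\]
uniformly in $\rho$ and locally uniformly in the strip $|\im t|<\pi/2$. By scaling, the same holds for real $t$ whenever $\sum_f|\rho(f)|=O(1)$.
\end{lemma}

\begin{proof}
Let $\Phi(t)=\E e^{th(\rho)}$, so that $\E e^{tH(\rho)}=\Phi(t)\Phi(-t)$. For real $a$, let $\E_a$ refer to the law of $(M,M')$ reweighted by $e^{a(h(\rho)+h'(\rho))}$. This weight depends only on the superposition, so the loop signs remain independent and fair. Thus
\[
|\Phi(a+i\theta)|^2=\Phi(a)^2\,\E_a\prod_\ell\cos\big(\theta\rho(\ell)\big).
\]
Since $|\rho(\ell)|\le1$, the right-hand side is positive and non-increasing in $\theta\in[0,\pi/2)$. Hence $\psi=\log\Phi$ is holomorphic in the strip, and $\im\psi'=-\partial_\theta\re\psi\ge0$ in its upper half.

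The map $\zeta=\tanh(t/2)$ sends the strip onto the unit disc. Write $\psi'=\sum_{j\ge1}c_j\zeta^j$. The coefficients are real, and $c_1=2\Var h(\rho)=O(\log m)$. For $r<1$ we have
\[
c_jr^j=\frac2\pi\int_0^\pi\im\psi'\big|_{\zeta=re^{i\alpha}}\,\sin(j\alpha)\,d\alpha .
\]
Since $|\sin j\alpha|\le j\sin\alpha$, this gives Rogosinski's bound $|c_j|\le jc_1$ \cite{Ro32}.

The functions $(\psi(t)-t^2\psi''(0)/2)/\log m$ are therefore locally bounded in the strip. By Lemma~\ref{Lem_cum}, each of their Taylor coefficients at $0$ tends to zero, along any sequence of boards and functions $\rho$. By Montel's theorem, they tend to zero locally uniformly.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_one}}

For a face $f$, let $P$ be the matrix of Lemma~\ref{Lem_herm} for $G_+$ and the vertical segment from $f$ to the bottom side. If its eigenvalues are $\lambda_j$, put $q_j=2\lambda_j(1-\lambda_j)\in[0,1/2]$ and
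\[
F_f(z):=\prod_j(1-q_j+q_jz)=:\sum_kp_f(k)z^k .
\]

\begin{lemma}\label{Lem_far}
Let $f,f'$ be within distance $3m$ of the bottom side. Suppose that the segments below them are at distance at least $R\ge m$ from each other and from the other three sides. For $z,z'$ in a bounded subset of $\C$,
\[
\big|\E z^{\N(f)}z'^{\N(f')}-F_f(z)F_{f'}(z')\big|\le C\frac mRF_f(|z|)F_{f'}(|z'|).
\]
The same holds for a single face, with all factors involving $f'$ omitted.
\end{lemma}

\begin{proof}
We use Kenyon's identity \cite{Ke14}, in its determinantal form \cite{Du19}. Replace each entry $K(e)$ by the block $K(e)U_e$, where $U_e\in\mathrm{SL}_2(\C)$. The determinant of the resulting matrix is then $(\det K)^2\,\E\prod_\ell\frac12\operatorname{tr}U_\ell$. Here $U_\ell$ is the ordered product along $\ell$ of $U_e$ or $U_e^{-1}$, according as $e$ is traversed from white to black or from black to white.

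Write $z=\cosh t$ and $z'=\cosh t'$ with $t,t'$ bounded, and let
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J'=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Take $U_e=e^{\chi(e)tJ}$ on the segment below $f$, $U_e=e^{\chi(e)t'J'}$ on the segment below $f'$, and $U_e=\Id$ elsewhere. An unoriented simple loop in a twice punctured disc is determined up to homotopy by the punctures it surrounds. A loop around $f$ only, $f'$ only, or both thus has weight $z$, $z'$, or $\frac12\operatorname{tr}(e^{tJ}e^{t'J'})=zz'$, respectively. With $U=\bigoplus_eU_e$, it follows that
\[
\E z^{\N(f)}z'^{\N(f')}=\det\big(\Id+(U-\Id)(A\otimes\Id_2)\big),
\]
where $A$ is restricted to the two segments.

By Lemmas~\ref{Lem_images} and~\ref{Lem_smooth}, $A$ differs by $O(m/R)$ in trace norm from $A_+\oplus A_+'$, the direct sum of the half-plane kernels on the two segments. Diagonalise $J'$ by a unitary matrix. The main part of our matrix then splits into the two blocks
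\[
\Id+(e^{\pm t\chi}-\Id)A_+=D_\pm\big(\Id+(e^{\pm t}-1)P\big)
\]
and the two analogous blocks for $f'$. Here $D_\pm$ is diagonal, with entry $1$ where $\chi=1$ and $e^{\mp t}$ where $\chi=-1$, so that $D_+D_-=\Id$.

We remove the factors $D_\pm$ and diagonalise the Hermitian matrices $P$ by unitary matrices. The determinant becomes $\det(\Lambda+Y)$, where $\|Y\|_1=O(m/R)$ and $\Lambda$ is diagonal. The entries of $\Lambda$ come in pairs $a_\pm=1-\lambda_j+\lambda_je^{\pm t}$, with $a_+a_-=1-q_j+q_jz$, and likewise for $f'$. In particular $\det\Lambda=F_f(z)F_{f'}(z')$.

For such a pair, let $\beta=1-q_j+q_j|z|$, so that $\beta\ge\max\{1/2,|a_+a_-|\}$. Let $C_0\ge1$ be a uniform bound for $|a_\pm|$ and $\beta$. The numbers $\tilde a_+=\max\{|a_+|,\beta/C_0\}$ and $\tilde a_-=\beta/\tilde a_+$ satisfy $\tilde a_\pm\ge\max\{|a_\pm|,1/(2C_0)\}$. Dividing the rows by these numbers extracts the factor $F_f(|z|)F_{f'}(|z'|)$. What remains is $\tilde\Lambda+\tilde Y$, where $\tilde\Lambda$ is a diagonal contraction and $\|\tilde Y\|_1=O(m/R)$. Expanding in the principal minors of $\tilde Y$ gives
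\[
|\det(\tilde\Lambda+\tilde Y)-\det\tilde\Lambda|\le\sum_{j\ge1}\|{\textstyle\bigwedge^j}\tilde Y\|_1\le e^{\|\tilde Y\|_1}-1=O(m/R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_one}]
(i) By symmetry, we may assume that the bottom side is nearest to $f$, so that $f$ is $d$-regular. Write $z=\cosh t$ with $t\ge0$ or $t\in i(0,\pi/2)$. Apply \eqref{eq_cosh}, \eqref{eq_cov} and Lemma~\ref{Lem_exp} to the point mass $\rho=\delta_f$.

(ii) Letting $R\to\infty$ in Lemma~\ref{Lem_far} shows that $F_f$ is the generating function of $\N(f)$ in the half-plane. So $\N(f)$ is a sum of independent Bernoulli variables, and $F_f(z)=d^{\Psi(z)+o(1)}$ for $z>0$. The upper bound follows from $p_f(k)\le z^{-k}F_f(z)$.

For the lower bound, first let $\nu>0$. We tilt as in \cite{JKM25,BJLS25}. The convex functions $u\mapsto(\log F_f(e^u)-ku)/\log d$ converge to $\Psi(e^u)-\nu u$, which tends to $+\infty$ as $u\to\pm\infty$. Hence for large $d$ they have minimisers $u=\log z_*$, and their minima tend to $-I(\nu)$. The tilted law $p_f(\cdot)z_*^{\,\cdot}/F_f(z_*)$ is that of a Bernoulli sum with mean $k$ and variance at most $k$. If the mean of a Bernoulli sum is an integer, it is also its mode \cite{Da64}. By Chebyshev's inequality, the mode has probability at least $ck^{-1/2}$. Thus
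\[
p_f(k)\ge ck^{-1/2}z_*^{-k}F_f(z_*)=d^{-I(\nu)+o(1)}.
\]

Now let $\nu=0$. Since $q_j\le1/2$ and $\sum_jq_j=\E\N(f)=\Var H(f)=O(\log d)$, we have
\[
0\le\log F_f(z)-\log F_f(0)\le2z\sum_jq_j\le Cz\log d .
\]
Letting $z\to0$ after $d\to\infty$ gives $p_f(0)=d^{-1/8+o(1)}$. By Newton's inequalities $p_f$ is log-concave. So $p_f(k)\ge\min\{p_f(0),p_f(\lceil\pi^{-2}\log d\rceil)\}=d^{-1/8+o(1)}$.
\end{proof}

\section{The level sets of the depth}

\subsection{Proof of Proposition~\ref{Prop_cross}}

We convert loops into monomers by switching the matchings along paths, cf.\ \cite{ALW17,QT22}, and then bound the monomer correlations.

\begin{proof}
Let $j$ be a multiple of $4$. If more than $16j$ loops meet both squares, then $j$ of them cross one and the same side of $\Gamma_r(f)$ and one and the same side of $\Gamma_R(f)$. Fix these two sides, distinct edges $e_1,\dots,e_j$ crossed by the inner one, and distinct edges $e_1',\dots,e_j'$ crossed by the outer one. There are at most $16(2n)^{2j}$ choices. Let $\mathcal E$ be the event that there are distinct loops $\ell_1,\dots,\ell_j$ with $e_p,e_p'\in\ell_p$. Put
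\[
W=\{w_{e_p}\},\qquad B=\{b_{e'_p}\},\qquad W'=\{w_{e'_p}\},\qquad B'=\{b_{e_p}\},
\]
and let $Z(W,B)$ be the number of perfect matchings of $\Omega\setminus(W\cup B)$.

On $\mathcal E$, deleting $w_{e_p}$ and $b_{e'_p}$ from $\ell_p$ leaves two paths, each with an even number of vertices. Let $M_1$ use their perfect matchings, and let $M_2$ use all other edges of $\ell_p$ except $e_p$ and $e_p'$. Away from these loops, let $M_1=M$ and $M_2=M'$. Then $M_1$ and $M_2$ are perfect matchings of $\Omega\setminus(W\cup B)$ and $\Omega\setminus(W'\cup B')$. They determine $(M,M')$ up to the orientations of the $j$ loops. Hence
\begin{equation}\label{eq_switch}
\P(\mathcal E)\le2^j\,\frac{Z(W,B)}Z\,\frac{Z(W',B')}Z .
\end{equation}

Next we express $Z(W,B)/Z$ as a determinant. Attach to each vertex of $W\cup B$ an adjacent face on the corresponding side. Pair up the $j$ faces on each side, and join each pair along that side. Let $D$ be the set of edges crossed an odd number of times. For any cycle avoiding $W\cup B$, the number of its edges in $D$ has the parity of the number of deleted vertices it encloses.

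The alternating product of $K$ around a cycle of length $2p$ enclosing $q$ vertices is $(-1)^{p+q+1}$. A cycle formed by two matchings of $\Omega\setminus(W\cup B)$ encloses an even number of undeleted vertices. So after changing the sign of $K$ on $D$, its alternating product is $(-1)^{p+1}$, which is Kasteleyn's condition. Thus $Z(W,B)$ is the absolute value of the determinant of the modified matrix with the rows $W$ and the columns $B$ removed. Taking a Schur complement with respect to $K$ gives $Z(W,B)/Z=|\det T|$, where
\[
T=\begin{pmatrix}\big(\delta_{ee'}-2A(e,e')\big)_{e,e'\in D}&\big(-2K(e)G(b_e,w)\big)_{e\in D,\,w\in W}\\[3pt]
\big(-G(b,w_{e'})\big)_{b\in B,\,e'\in D}&\big(-G(b,w)\big)_{b\in B,\,w\in W}\end{pmatrix}.
\]
Let $N$ be the size of $T$. We bound its $j$ smallest singular values and the remaining ones separately.

Each index of $T$ belongs to the inner or to the outer side. Write $T=T_0+X$, where $X$ contains the entries linking an inner index with an outer one. The inner block of $T_0$ has $j$ more columns than rows, so $T_0$ has rank at most $N-j$. By Weyl's inequality, $s_{N-j+p}(T)\le s_p(X)$ for $1\le p\le j$. Apply Lemmas~\ref{Lem_images} and~\ref{Lem_smooth} to the two blocks of $X$, taking differences in the inner index. This gives $\|X\|_1\le C$ and $s_{4p+1}(X)\le C_pn^{-\eta p}$. Therefore
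\begin{equation}\label{eq_small}
\prod_{p=1}^js_{N-j+p}(T)\le C_j\,n^{-\eta j(j-4)/8}.
\end{equation}

Let $A_0$ be the edge kernel built from $G_0$. On a vertical side, $\Id-2A_0=\chi(\Id-2P)$ is a contraction by Lemma~\ref{Lem_herm}. The same holds on a horizontal side, because $g(ix)=-ig(x)$. Let $T_1$ be the direct sum of the restrictions of $\Id-2A_0$ to the inner and outer parts of $D$, padded with zeros. Then $\|T_1\|\le1$.

The difference $T-T_1$ consists of $X$, of the corrections $G-G_0$ on the two sides, and of $j$ further rows and $j$ further columns. The corrections have bounded trace norm by Lemmas~\ref{Lem_images} and~\ref{Lem_smooth}. The rows and columns have bounded $\ell^2$ norm, since $|G(b,w)|\le C/|b-w|$. So $\|T-T_1\|_1\le C_j$, and
\begin{equation}\label{eq_large}
\prod_{p=1}^{N-j}s_p(T)\le\prod_p\big(1+s_p(T-T_1)\big)\le e^{C_j}.
\end{equation}

The bounds \eqref{eq_small} and \eqref{eq_large} also hold for $(W',B')$, with rows and columns interchanged. By \eqref{eq_switch}, the probability that more than $16j$ loops meet both squares is at most $C_j\,n^{2j-\eta j(j-4)/4}$. It remains to take $j$ large.
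\end{proof}

\subsection{Two nearby faces}

For the rest of the paper, $\Omega$ contains $\{1,\dots,n\}^2$. Let $k/\log n\to\nu<\nu_{\max}$. Fix $\epsilon\in(0,1)$ so small that $\mu:=\nu/(1-\epsilon)<\nu_{\max}$, and put
\[
m=\lfloor n^{1-\epsilon}\rfloor,\qquad L=\log m,\qquad S=\{f:\ n/3\le\re f\le2n/3,\ m\le\im f\le2m\}.
\]
Then $k/L\to\mu$ and $I(\mu)<2$. For each $\delta>0$ there is $z>0$ such that
\begin{equation}\label{eq_z}
z^{-k}F_f(z)\le m^{-I(\mu)+\delta+o(1)},\qquad f\in S.
\end{equation}
Apply Lemma~\ref{Lem_far} to one face with $R=n/4$, and use Cauchy's formula on the circle of radius $z$. This gives $|\P(\N(f)=k)-p_f(k)|\le Cn^{-\epsilon}z^{-k}F_f(z)$. Taking $\delta<\epsilon$ and using Proposition~\ref{Prop_one}~(ii), we obtain
\begin{equation}\label{eq_first}
\P(\N(f)=k)=(1+o(1))\,p_f(k)=m^{-I(\mu)+o(1)},\qquad f\in S.
\end{equation}

For $f\in S$ and $0\le r\le m/4$, let $u_r^f$ be the uniform probability measure on the faces of $\Gamma_r(f)$. These faces are $m$-regular, and averaging \eqref{eq_cov} gives
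\begin{equation}\label{eq_covu}
\Cov\big(H(u_r^f),H(u_{r'}^{f'})\big)=\frac1{\pi^2}\log^+\frac m{1+\max\{r,r',|f-f'|\}}+O(1).
\end{equation}
Let $\N_r(f)$ be the number of loops that surround the whole of $\Gamma_r(f)$. Let $V_s(f)$ be the number of loops around $f$ that neither lie inside $\Gamma_s(f)$ nor surround $\Gamma_{3s}(f)$. We first show that no single scale carries many loops.

\begin{lemma}\label{Lem_scale}
Let $\delta,a>0$. For large $n$, we have $\P(V_s(f)>\delta L)\le n^{-a}$ for all $f\in S$ and $1\le s\le m/8$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and let $r_1=\lfloor sn^{-\eta}\rfloor$ and $r_2=\lceil3sn^\eta\rceil$. Put $\rho=u^f_{r_1}-u^f_{r_2}$ if $r_2\le m/4$, and $\rho=u^f_{r_1}$ otherwise. Suppose that a loop $\ell$ counted by $V_s(f)$ has $\rho(\ell)\ne1$. Then either $r_1\ge1$ and $\ell$ meets both $\Gamma_{r_1}(f)$ and $\Gamma_s(f)$, or $r_2\le m/4$ and $\ell$ meets both $\Gamma_{3s}(f)$ and $\Gamma_{r_2}(f)$. By Proposition~\ref{Prop_cross}, there are $O(1)$ such loops outside an event of probability $n^{-a-1}$.

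By \eqref{eq_covu}, $\Var H(\rho)\le\eta\log n$ for large $n$. Take $t=\eta^{-1/2}$ in \eqref{eq_cosh} and Lemma~\ref{Lem_exp}. Every factor in \eqref{eq_cosh} is at least $1$, so
\[
\P\big(\#\{\ell:\rho(\ell)=1\}\ge\delta L/2\big)\le(\cosh t)^{-\delta L/2}\,n^{1/2+o(1)}.
\]
This is at most $n^{-a-1}$ if $\eta$ is small enough.
\end{proof}

\begin{lemma}\label{Lem_near}
Let $\beta=\max\{I(\mu),1/4\}<2$. For each $\delta>0$ there are events $\A_f\subset\{\N(f)=k\}$, $f\in S$, such that $\P(\A_f)=(1+o(1))p_f(k)$ and
\begin{equation}\label{eq_near}
\P(\A_f\cap\A_{f'})\le m^{-2I(\mu)+C\delta+o(1)}\max\{1,m/s\}^\beta,\qquad s=\|f-f'\|_\infty\ge1 .
\end{equation}
The constant $C$ depends only on $\mu$.
\end{lemma}

\begin{proof}
\emph{The case $\mu\le1/\pi^2$.} Let $\A_f=\{\N(f)=k\}$. Choose $z=\cos\theta\in(0,1]$ with $\Psi(z)-\mu\log z\le-I(\mu)+\delta$. On $\A_f\cap\A_{f'}$, at most $2k$ loops separate $f$ from $f'$. Applying \eqref{eq_cosh}, \eqref{eq_covu} and Lemma~\ref{Lem_exp} to $\rho=\delta_f-\delta_{f'}$, we get
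\[
\P(\A_f\cap\A_{f'})\le z^{-2k}\,\E e^{i\theta H(\rho)}=z^{-2k}\min\{s,m\}^{2\Psi(z)}m^{o(1)}.
\]
Since $-2\Psi(z)\le1/4$, this proves \eqref{eq_near}.

\smallskip
\emph{The case $\mu>1/\pi^2$.} Let $z=\cosh t>1$ solve $z\Psi'(z)=\mu$, so that $I(\mu)=\mu\log z-\Psi(z)$. Let $\A_f$ be the event that $\N(f)=k$, that $V_s(f)\le\delta L$ for all $1\le s\le m/8$, and that
\begin{equation}\label{eq_barrier}
\N_r(f)\le\mu\log(m/r)+\delta L\quad\text{for every power of two }r\le m/4 .
\end{equation}

We first estimate $\P(\A_f)$. For $\lambda>0$ write $ze^\lambda=\cosh t'$, and take $\rho=t\delta_f+(t'-t)u_r^f$. A loop surrounding $\Gamma_r(f)$ has $\rho(\ell)=t'$, and any other loop around $f$ has $\rho(\ell)\ge t$. By \eqref{eq_covu}, $\pi^2\Var H(\rho)=t^2\log r+t'^2\log(m/r)+O(1)$. Hence
\[
\E\big[z^{\N(f)}e^{\lambda\N_r(f)}\big]\le\E e^{H(\rho)}=r^{\Psi(z)}(m/r)^{\Psi(ze^\lambda)}m^{o(1)}.
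\]
The probability that $\N(f)=k$ and that \eqref{eq_barrier} fails at $r$ is therefore at most
\[
m^{-I(\mu)-\lambda\delta+o(1)}\,(m/r)^{\Psi(ze^\lambda)-\Psi(z)-\lambda\mu}.
\]
The last exponent is $O(\lambda^2)$. For small $\lambda$ the bound is thus at most $m^{-I(\mu)-\lambda\delta/2}$. There are $O(L)$ values of $r$, so \eqref{eq_first} and Lemma~\ref{Lem_scale} give $\P(\A_f)=(1+o(1))p_f(k)$.

We turn to \eqref{eq_near}. If $s>m/8$, then $\cosh2t\ge z^2$ gives
\[
\P(\A_f\cap\A_{f'})\le z^{-2k}\,\E e^{t(H(f)+H(f'))}=m^{-2I(\mu)+o(1)}.
\]
If $s\le m/8$, take $\rho=\delta_f+\delta_{f'}-u_{2s}^f$. By \eqref{eq_covu}, $\pi^2\Var H(\rho)=2L-\log(m/s)+O(1)$. Three disjoint families of loops have $\rho(\ell)=1$:
\begin{itemize}
\item the loops surrounding $\Gamma_{2s}(f)$;
\item the loops around $f$ that lie inside $\Gamma_s(f)$;
\item the loops around $f'$ that lie inside $\Gamma_s(f')$.
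\end{itemize}
The first family has $\N_{2s}(f)$ members. A loop surrounding $\Gamma_{3s}(f)$ or $\Gamma_{3s}(f')$ also surrounds $\Gamma_{2s}(f)$. So on $\A_f\cap\A_{f'}$, each of the other two families has at least $k-\N_{2s}(f)-\delta L$ members. By \eqref{eq_barrier} with $s<r\le2s$, the three families together contain at least $2k-\mu\log(m/s)-3\delta L$ loops. Consequently,
\[
\P(\A_f\cap\A_{f'})\le z^{-2k+\mu\log(m/s)+3\delta L}\,\E e^{tH(\rho)}=m^{-2I(\mu)+3\delta\log z+o(1)}(m/s)^{I(\mu)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_main}}

\begin{proof}
We prove the theorem uniformly over the boards $\Omega\supset\{1,\dots,n\}^2$ with bottom row at height $1$. As explained after Lemma~\ref{Lem_images}, this covers the half-plane.

We begin with the upper bounds. Every $f\in Q_n$ has $d(f)\le n$, and each value of $d(f)$ is taken by at most $4n$ faces of $Q_n$. Since $\Psi>-1$, Proposition~\ref{Prop_one}~(i) gives
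\[
\E\sum_{f\in Q_n}z^{\N(f)}\le n^{2+\Psi(z)+o(1)},\qquad z>0 .
\]
Let $k/\log n\to\nu$. Optimising over $z$, we find that the expected number of faces of depth $k$ is at most $n^{2-I(\nu)+o(1)}$. If $\nu>1/\pi^2$, the optimal $z$ exceeds $1$, so the same bound holds for the faces of depth at least $k$. Markov's inequality yields the upper bounds in (i) and (ii).

For the lower bound in (i), let $X=\sum_{f\in S}\mathbf 1_{\A_f}$, with the events of Lemma~\ref{Lem_near}. Since $|S|\asymp nm$ and $I(\mu)<2$,
\[
\E X=n\,m^{1-I(\mu)+o(1)}\longrightarrow\infty .
\]
In $\E X^2$, the diagonal terms contribute $\E X=o((\E X)^2)$. We split the other terms according to whether $\|f-f'\|_\infty$ exceeds $R=mn^{\epsilon/2}$.

Since $\beta<2$, the sum of $\max\{1,m/s\}^\beta$ over the faces $f'\in S\setminus\{f\}$ within distance $R$ of $f$ is $O(mR)$. By \eqref{eq_near}, these pairs contribute at most
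\[
|S|\,mR\,m^{-2I(\mu)+C\delta+o(1)}\le n^{-\epsilon/2+C\delta+o(1)}(\E X)^2 .
\]
For the other pairs, the segments below $f$ and $f'$ are at distance at least $R$. Choose $z$ as in \eqref{eq_z}. Lemma~\ref{Lem_far} and Cauchy's formula in both variables give
\begin{align*}
\P(\A_f\cap\A_{f'})\le\P\big(\N(f)=\N(f')=k\big)&\le p_f(k)p_{f'}(k)+C'n^{-\epsilon/2}z^{-2k}F_f(z)F_{f'}(z)\\
&\le\big(1+n^{-\epsilon/2+2\delta+o(1)}\big)p_f(k)p_{f'}(k).
\end{align*}

Choose $\delta$ small in terms of $\epsilon$ and $\mu$. Then $\E X^2\le(1+o(1))(\E X)^2$, so $X/\E X\to1$ in probability. With high probability, the number of faces of depth $k$ in $Q_n$ is thus at least
\[
n^{1+(1-\epsilon)(1-I(\mu))+o(1)}.
\]
As $\epsilon\to0$, the exponent tends to $2-I(\nu)$, which proves (i).

Finally, (i) shows that for each $\nu<\nu_{\max}$, some face has depth $\lfloor\nu\log n\rfloor$ with high probability. This is the lower bound in (ii).
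\end{proof}

\section{Conclusion}

We have shown that the level sets of the double-dimer depth have the growth exponents predicted by $\CLE_4$, from the gasket up to the maximal depth $(\nu_{\max}+o(1))\log n$. The argument takes place on the lattice and does not use the convergence of the loops.

Several questions remain. Our lower bound uses faces at distance $n^{1-\epsilon}$ from a straight part of the boundary. It does not cover windows at macroscopic distance from the boundary, where we expect the same exponents for $\nu>0$. It would also be interesting to find the $\log\log n$ correction to the maximal depth, and to decide whether the normalised counting measures of the level sets converge. Both would require replacing the factors $m^{C\delta+o(1)}$ in Lemma~\ref{Lem_near} by much sharper estimates.

\end{document}
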